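\documentclass[a4paper,10pt,onecolumn,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,microtype,hyperref}

\newcommand{\cf}{\emph{cf.}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\roll}{\mathsf{sup}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\leaf}{\mathsf{leaf}}
\newcommand{\node}{\mathsf{node}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\tgt}{\mathsf{t}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Syn}{Syn}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Ch}{Ch}
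\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\List}{List}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Cert}{Cert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\title{Coherence for cartesian closed higher categories\\ with inductive types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{IEEEkeywords}
typed lambda calculus, higher category theory, coherence, initial algebras,
Dialectica interpretation
\end{IEEEkeywords}

\begin{abstract}
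We prove coherence, in every dimension, for cartesian closed structure with
sums and inductive types. The free bicartesian closed $\infty$-category with
initial algebras for polynomial functors is an ordinary category, namely the
syntactic category of the simply-typed lambda calculus with datatypes and
uniqueness of recursion. The same holds with coinductive types added. In
particular, parallel 2-cells in the free bicategory with this structure are
equal. The calculus has undecidable equality and the Yoneda embedding does not
preserve its datatypes, so neither known route to coherence for cartesian
closed bicategories applies. Our main tool is a proof-relevant Dialectica
construction, which derives induction for logical predicates from the
uniqueness of recursion alone.
\end{abstract}

\section{Introduction}

\emph{Inductive types}, such as the natural numbers, lists and well-founded
trees, are initial algebras for polynomial functors. In a category, initiality
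gives a way to prove equations: two maps that satisfy the same recursion are
equal. In a bicategory or an $\infty$-category it gives a cell between the two
maps. An equational proof then denotes a composite of such cells, and two
proofs of one equation might denote different composites.

A \emph{coherence theorem} rules this out, and so allows one to reason about
weak structure in an ordinary type theory. Fiore \& Saville~\cite{FS19} built a
2-dimensional type theory for cartesian closed bicategories with this aim, and
raised the questions of higher dimensions and further type structure. They
later proved that the free cartesian closed bicategory on a graph has at most
one 2-cell between any two parallel 1-cells~\cite{FS20,FS21}. That theorem
concerns products and exponentials, and does not cover recursion.

In this paper we prove coherence for a calculus with products, exponentials,
sums, polynomial inductive types and, optionally, polynomial coinductive types,
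each with its full universal property. The calculus contains G\"odel's
System~T. We show that its syntactic category is the \emph{free
$\infty$-category} with this structure (Theorem~\ref{thm:main}), and hence also
the free bicategory and the free $(\infty,n)$-category with it
(Corollary~\ref{cor:bicat}). Models are not assumed to have pullbacks or
infinite colimits.

\subsection{Coherence and normal forms}\label{sec:intro-nf}

Coherence for cartesian closed bicategories has two proofs~\cite{FS20}: one
uses the Yoneda embedding, and the other adapts Fiore's analysis of
normalisation by evaluation~\cite{Fiore02}. Uemura~\cite{Uemura} carried the
second to the $\infty$-type theories of Nguyen \& Uemura~\cite{NU}, proving
that the initial model of a theory with dependent products is $0$-truncated
(\cf~also~\cite{Bocquet}). He expects the method to apply when the equations
have a computational meaning. We know of no earlier theorem of this kind, even
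for bicategories, that covers the uniqueness of recursion.

The obstacle is that uniqueness makes equality undecidable, as Okada \&
Scott~\cite{OS} showed for natural numbers objects. Here is the reason for our
calculus, over the empty signature. For a Turing machine $e$ let
$b_e:N\to 1+1$ say whether $e$ has rejected within $n$ steps. If $e$ accepts,
then uniqueness proves that its state is constant from some numeral onwards,
and so proves $b_e=\mathsf{false}$. If $e$ rejects, the equation fails in sets.
Provable equality therefore separates two recursively inseparable sets, and
there is no computable normal form. Since provability is recursively
enumerable, it also follows that some $b_e$ is false at every numeral without
being provably false. So the free model has no faithful structure-preserving
functor to a model, such as a presheaf category, in which $N$ is the countable
sum of its numerals.

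\subsection{The structure of the proof}

We attach to each term a well-founded, infinitely branching tree, in the spirit
of Tait's infinite terms~\cite{Tait}. The tree is an element of a datatype
\emph{of the model}. It has a discrete skeleton, and the skeleton determines
the term. Since the assignment is a map of spaces, the space of terms is
discrete.

The tree is obtained from a logical predicate, and the main difficulty is to
show that recursion preserves this predicate. Initiality yields induction for
families whose total space lies in the model. With dependent types that is
enough (\cf~\cite{AGS,ShulmanInv}), but a simply-typed model does not contain
the total spaces of logical predicates, or even of equations.

We proceed in stages. After fixing the definitions
(Section~\ref{sec:models}), we place a model in an $\infty$-topos and record
which recursions remain solvable there (Section~\ref{sec:topos}). We then study
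chains whose length is an element of the model's own natural numbers
(Section~\ref{sec:chains}). These give a class of predicates in which every
proof of an equation from hypotheses is an explicit chain of hypotheses. The
class is closed under implication and satisfies induction
(Section~\ref{sec:dialectica}), so it yields a glued model
(Section~\ref{sec:gluing}). The trees are constructed in
Section~\ref{sec:cert} and coherence follows in Section~\ref{sec:coherence}.

The use of lists of hypotheses to interpret implication is due to Diller \&
Nahm~\cite{DN}; for its categorical form see~\cite{Hyland,MvG,LNV}. Our
calculation of implications follows the pattern of Altenkirch, Levy \& Staton's
for containers~\cite{ALS}. What we add is that the lists are joined up by
paths, and a proof that this makes induction coherently solvable.

\section{Cartesian closed $\infty$-categories with datatypes}\label{sec:models}

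By an $\infty$-category we mean an $(\infty,1)$-category~\cite{HTT}. A
\emph{set} is a $0$-truncated space or object, and an $\infty$-category is
\emph{ordinary} if its mapping spaces are sets. In an $\infty$-topos we use the
language of homotopy type theory~\cite{HoTT,ShulmanTopos}, with $=$ denoting
path types. We recall that a type is a set if it carries a reflexive,
proposition-valued relation that implies
identity~\cite[Theorem~7.2.2]{HoTT}.

\begin{notation}
For an endomap $\Phi$ write $\Fix(\Phi)=\sum_h(h=\Phi h)$. We say that $\Phi$
has a \emph{unique fixed point} if $\Fix(\Phi)$ is contractible. Two facts are
used repeatedly.
\begin{itemize}
\item[(F1)] $\Fix(\Phi\Psi)\simeq\Fix(\Psi\Phi)$, since both are
$\sum_{h,k}(k=\Psi h)\times(h=\Phi k)$.
\item[(F2)] $\Fix$ commutes with limits. In particular, if $\Phi$ lies over an
endomap with a unique fixed point, then $\Fix(\Phi)$ is $\Fix$ of the endomap
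induced on the fibre over that point.
\end{itemize}
\end{notation}

\begin{defn}\label{def:mu}
Let $\cC$ be a cartesian closed $\infty$-category with finite coproducts. A
\emph{polynomial} is an endofunctor given by an expression
\begin{equation}\label{eq:poly}
\textstyle F(Y)=\sum_{i=1}^{n}A_i\times Y^{B_i}.
\end{equation}
Let $W$ be an object with an equivalence $\roll:FW\to W$. It is an
\emph{initial algebra}, written $\mu F$, if
$h\mapsto\alpha\circ Fh\circ\roll^{-1}$ has a unique fixed point on $\cC(W,Y)$
for every $\alpha:FY\to Y$. It is a \emph{final coalgebra}, written $\nu F$, if
$h\mapsto\roll\circ Fh\circ\gamma$ has a unique fixed point on $\cC(Y,W)$ for
every $\gamma:Y\to FY$.
\end{defn}

By Lambek's lemma these are the usual notions.

\begin{defn}
A \emph{model} is a small cartesian closed $\infty$-category with finite
coproducts and an initial algebra for every polynomial. A \emph{morphism} of
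models is a functor preserving this structure.
\end{defn}

There is a second version of the theory, in which models also have final
coalgebras for polynomials. We prove both at once; for the first, ignore every
clause about $\nu$.

\subsection{Signatures and free models}

The \emph{types} over a set of base types are generated by $0$, $1$, $+$,
$\times$, exponentials, and $\mu F$ and $\nu F$ for expressions~\eqref{eq:poly}
whose coefficients are types. A \emph{signature} $\Sigma$ is a set of base
types and a set of typed constants. A \emph{$\Sigma$-model} is a model with an
object for each base type and a global element of the appropriate object for
each constant.

The \emph{syntactic category} $\Syn(\Sigma)$ has the types as objects and terms
modulo provable equality as morphisms. The terms are those of the simply-typed
lambda calculus with products and sums, together with the constants, $\roll$
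and its inverse, $\mathsf{fold}$ and $\mathsf{unfold}$. The equations are the
$\beta\eta$-laws and, in any context, the two-way rules
\[
h=\alpha\circ Fh\circ\roll^{-1}\iff h=\mathsf{fold}(\alpha),\qquad
h=\roll\circ Fh\circ\gamma\iff h=\mathsf{unfold}(\gamma).
\]
By the usual term-model argument (\cf~\cite{LS}), $\Syn(\Sigma)$ is initial
among ordinary $\Sigma$-models.

Limits and filtered colimits of models are computed on underlying
$\infty$-categories, because every universal property above is a finite-limit
condition on mapping spaces. By the L\"owenheim--Skolem argument applied to a
quasi-category, every $\Sigma$-model receives a morphism from one of size at
most $|\Sigma|+\aleph_0$. A complete, locally small $\infty$-category with a
weakly initial set has an initial object~\cite{NRS}. Hence there is an initial
$\Sigma$-model $\Free(\Sigma)$. Its full subcategory on the interpretations of
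types is a $\Sigma$-model, so every object is equivalent to a type.

\section{Recursion in an ambient $\infty$-topos}\label{sec:topos}

Fix a model $\cC$. An object is \emph{pointed} if it admits a global element.
An $\infty$-category $\cD$ with finite coproducts is \emph{extensive} if the
sum functors $\cD_{/X}\times\cD_{/Y}\to\cD_{/X+Y}$ are equivalences. For small
extensive $\cD$, the presheaves taking finite coproducts to products are the
sheaves for a topology~\cite[Lemma~2.4]{BH}. They form an $\infty$-topos
$\Sh(\cD)$, and the Yoneda embedding into it preserves finite coproducts. The
following is a version of the extensive completion of Cockett \&
Lack~\cite{CL}.

\begin{lemma}\label{lem:embed}
There are an $\infty$-topos $\cE$ and a functor $y:\cC\to\cE$ such that
\begin{enumerate}
\item $y$ preserves finite products and finite coproducts,
\item $\cC(\Gamma,A)\to\cE(y\Gamma,yA)$ is an equivalence whenever its domain
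is non-empty,
\item $y$ preserves exponentials $B^A$ with $B$ pointed, and limit cones with
pointed vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cC_*$ be the full subcategory of pointed objects and $\cA$ the
$\infty$-category of finite-product-preserving functors from $\cC_*$ to spaces.
This is the free completion of $\cC_*^{\op}$ under sifted
colimits~\cite[\S5.5.8]{HTT}. The functor $j:\cC\to\cA^{\op}$ given by
$jA=\cC(A,-)$ preserves finite coproducts, and finite products of pointed
objects. By Yoneda it satisfies (2) for pointed $A$.

We show that $\cA^{\op}$ is extensive. In $\cA$ the object $j1$ is initial and
$j2=j1\times j1$, where $2=1+1$. The product functor
$\cA\times\cA\to\cA_{j2/}$ has a left adjoint, given by pushout along the two
projections. It preserves sifted colimits, and is conservative because objects
of $\cA$ take non-empty values. The objects $j(2\times\Gamma)$ with $\Gamma$
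pointed generate $\cA_{j2/}$ under sifted colimits, and at these the unit is
the equivalence $j(2\times\Gamma)\to j\Gamma\times j\Gamma$. So the adjunction
is an equivalence. This is extensivity at $X=Y=1$, and the general case follows
by slicing.

The comparison map of $j$ for the product $(A+1)\times(B+1)$ is an equivalence.
It is the sum of four comparison maps, one of them for $A\times B$, so $j$
preserves all finite products. A map $\Gamma\to A$ gives a retraction
$\Gamma\times(A+1)\to A$ of the injection, with parameter $\Gamma$. This makes
the map in (2) for $A$ a retract of that for $A+1$. Thus $j$ satisfies (1)
and~(2).

Let $\cD\subseteq\cA^{\op}$ consist of the summands of the objects $j\Gamma$.
It is small, extensive and closed under finite products. Put $\cE=\Sh(\cD)$ and
let $y$ be $j$ followed by Yoneda. Each assertion in (3) says that a certain
comparison map $c_Z$ of spaces of maps out of $Z$ is an equivalence for all
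$Z\in\cD$. It holds for $Z=j\Gamma$ by (1) and (2). If $Z+Z'=j\Gamma$ then
$c_{j\Gamma}=c_Z\times c_{Z'}$. The domain of $c_{Z'}$ is non-empty by
pointedness, so $c_Z$ is a retract of an equivalence.
\end{proof}

We now omit $y$ and work in $\cE$, in an arbitrary context unless stated
otherwise.

\begin{defn}
A family $Y$ over $\Gamma\in\cE$ is \emph{tame} if the family $Y+1$ is a
retract, over $\Gamma$, of the constant family at a pointed object of $\cC$. A
family is \emph{pointed} if it has a section. A \emph{tame object} is a tame
family over $1$.
\end{defn}

Objects of $\cC$ are tame and tameness is stable under substitution. A pointed
tame family is itself a retract of a pointed object of $\cC$.

\begin{lemma}\label{lem:tame}
Tame families are closed under finite sums and summands. If $Z$ is tame and $Y$
is a tame family over $Z$, then $\sum_zY(z)$ is tame. If $Y$ is also pointed,
then $\prod_zY(z)$ is pointed and tame.
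\end{lemma}

\begin{proof}
Write $\lhd$ for `is a retract of'. We have
$Y+1\lhd Y+Y'+1\lhd(Y+1)+(Y'+1)$. If $Z+1\lhd A$ and $Y(z)+1\lhd A'$, then
\[
\textstyle\big(\sum_zY(z)\big)+1\;\lhd\;\big(\sum_z(Y(z)+1)\big)+1\;\lhd\;
Z\times A'+1\;\lhd\;(Z+1)\times A'\;\lhd\;A\times A'.
\]
For pointed $Y$ we have
$\prod_zY(z)\lhd(Z\to A')\lhd(Z+1\to A')\lhd (A')^{A}$, using
Lemma~\ref{lem:embed}(3).
\end{proof}

\subsection{Recursion and arithmetic}

Let $W$ be $\mu F$ or $\nu F$, with $F$ as in~\eqref{eq:poly}. For
$w=\roll(\inj_i(a,g))$ write $\Ar(w)=B_i$, and $w\cdot b=g(b)$ for $b:\Ar(w)$.
Given a family $S$ over $W$, a \emph{step} for $S$ is a term
\[
\textstyle\theta:\prod_{w}\big(\prod_{b:\Ar(w)}S(w\cdot b)\big)\to S(w).
\]
It induces the endomap
$\hat\theta(h)=\lambda w.\,\theta(w,\lambda b.\,h(w\cdot b))$ of $\prod_wS(w)$.

\begin{lemma}\label{lem:rec}
If $\theta$ is a step for a pointed tame family over $W=\mu F$, then
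$\hat\theta$ has a unique fixed point.
\end{lemma}

\begin{proof}
First let $S$ be a pointed object of $\cC$. By Lemma~\ref{lem:embed}, the
object of steps is the image of $P=S^{F(W\times S)}$, and
$(\theta,h)\mapsto\hat\theta(h)$ is the image of a map $P\times S^W\to S^W$ in
$\cC$. A map $\theta:\Gamma\to P$ in $\cC$ makes $W\times S^\Gamma$ an algebra
over $W$. By initiality and (F2), the induced endomap of
$\cC(W,S^\Gamma)\simeq\cC(\Gamma,S^W)$ has a unique fixed point. So the
equaliser of $P\times S^W\to S^W$ and the second projection exists in $\cC$,
and projects by an equivalence to $P$. As $P$ is pointed, this equaliser is
preserved in $\cE$, which is the claim in every context.

In general, let $i$ and $r$ exhibit $S$ as a retract of a pointed object of
$\cC$. Then $i\hat\theta r$ is induced by a step for that object, and
$\Fix(i\hat\theta r)\simeq\Fix(\hat\theta)$ by (F1).
\end{proof}

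Put $N=\mu Y.\,1+Y$. It need not be the natural numbers object of $\cE$, and we
have no induction over $N$ for general families. From now on, lengths and
indices inside $\cE$ range over $N$.

\begin{lemma}\label{lem:arith}
$N$ satisfies induction for predicates $d:N\to2$, and is a set with decidable
equality.
\end{lemma}

\begin{proof}
If $d(0)$ holds and $d(n)$ implies $d(n+1)$, then $d$ and the constantly true
map both solve $h(0)=\mathsf{true}$, $h(n+1)=h(n)\vee d(n+1)$. They agree by
Lemma~\ref{lem:rec}.

Define the usual equality test $\mathsf{eq}:N\to2^N$ by recursion; it is
reflexive by induction. Let $g(m,n)$ be $n$ if $\mathsf{eq}(m,n)$ and $m$
otherwise. Both $g$ and the first projection solve
\[
h(0,n)=0,\qquad h(m+1,0)=m+1,\qquad h(m+1,n+1)=h(m,n)+1.
\]
So $\mathsf{eq}(m,n)$ implies $m=g(m,n)=n$, and $N$ is a set.
\end{proof}

We may therefore use primitive recursive arithmetic with function parameters
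(\cf~\cite{Goodstein}), including bounded sums and bounded search. Put
$\List(B)=\sum_{m:N}(\{1,\dots,m\}\to B)$. If $B$ is tame then $\List(B)$ is
pointed and tame, since bounded search makes it a summand of $\List(B+1)$.

\begin{notation}\label{not:pos}
For $W=\mu F$ or $\nu F$, a \emph{position} is an element of
$\List(\sum_iB_i)$. Extend $w\cdot b$ to an action of $\sum_iB_i$ on
$W+\{\bot\}$, with value $\bot$ if $w=\bot$ or $b\notin\Ar(w)$. Extend it to
positions by recursion on length: $w\cdot\nil=w$ and
$w\cdot(bp)=(w\cdot b)\cdot p$. Then $\bot\cdot p=\bot$ and
$w\cdot(pb)=(w\cdot p)\cdot b$, since in each case both sides satisfy the same
recursion on the length of $p$.
\end{notation}

\begin{lemma}\label{lem:forest}
Let $Y$ be pointed and tame, $Z$ tame, and $\varphi:Z\to Y+Z$. Suppose
$r:Z\to N$ satisfies $r(\varphi z)<r(z)$ whenever $\varphi z\in Z$. Then
$h\mapsto[\id,h]\circ\varphi$ has a unique fixed point on $Y^Z$.
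\end{lemma}

\begin{proof}
Extend $\varphi$ by the identity on $Y$ and define
$\varphi^{n+1}=\varphi\circ\varphi^n$ by Lemma~\ref{lem:rec}. Uniqueness gives
$\varphi^{n+1}=\varphi^n\circ\varphi$. By decidable induction on $n$, either
$\varphi^nz\in Y$ or $r(\varphi^nz)+n\le r(z)$. So there is a least $d(z)$ with
$\varphi^{d(z)+1}z\in Y$. The family $Z_n=d^{-1}(n)$ is tame, and $\varphi$
maps $Z_0$ to $Y$ and $Z_{n+1}$ to $Z_n$. Apply Lemma~\ref{lem:rec} to the
family $Y^{Z_n}$ over~$N$.
\end{proof}

\begin{cor}\label{cor:line}
For tame $V$ and $n:N$, the diagonal from $V$ to
$\sum_{z:\{0,\dots,n\}\to V}\prod_{i=1}^n(z_{i-1}=z_i)$ is an equivalence.
\end{cor}

\begin{proof}
It is a section of evaluation at $0$. The fibre of this map over $x$ is
contractible by Lemma~\ref{lem:forest}, with $Z=\{1,\dots,n\}$, $\varphi(1)=x$
and $\varphi(i+1)=i$.
\end{proof}

\section{Chains}\label{sec:chains}

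A \emph{graph} $G$ is a pair of maps $\src,\tgt:E\to V$ with $V$ tame and $E$
arbitrary. We write $G(x,x')$ for the type of edges from $x$ to $x'$, and
$\hom(G,H)$ for the type of graph maps. The \emph{line} $[k]$ has vertices
$0,\dots,k$ and one edge from $i-1$ to $i$ for $1\le i\le k$.

\begin{defn}
A \emph{chain} of length $k:N$ in $G$ is a map $[k]\to G$. The graphs $\Ch_kG$
and $\Ch G$ have the vertices of $G$, and as edges the chains of length $k$ and
of arbitrary length respectively.
\end{defn}

A chain of length $0$ from $x$ to $x'$ amounts to a path $x=x'$. Concatenating
chains therefore involves composing $m$ paths for a variable $m:N$, and needs
justification.

\begin{lemma}\label{lem:cut}
For $(k_1,\dots,k_m):\List(N)$ with sum $k$, cutting a chain at the points
$s_i=k_1+\dots+k_i$ is an equivalence
\[
\textstyle\hom([k],G)\;\simeq\;
\sum_{x:\{0,\dots,m\}\to V}\prod_{i=1}^m(\Ch_{k_i}G)(x_{i-1},x_i).
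\]
\end{lemma}

\begin{proof}
Over corresponding vertex data the two sides have the same edge data, so we
compare the vertex data. On the right, the ends of a piece of positive length
come with paths to $x_{i-1}$ and $x_i$, and may be contracted away. A piece of
length $0$ is a path $x_{i-1}=x_i$. What remains is a product over
$t\in\{0,\dots,k\}$. If $t$ is not a cut point, its factor is $V$. Otherwise
$\{i:s_i=t\}$ is an interval $\{a,\dots,b\}$, and the factor consists of
$x_a,\dots,x_b$ with paths between consecutive entries. Cutting is the diagonal
in each factor, so Corollary~\ref{cor:line} applies.
\end{proof}

Inverting this equivalence and forgetting the $k_i$ defines
\emph{concatenation} $\mathsf{cat}:\Ch\Ch G\to\Ch G$. Let $\eta:G\to\Ch G$ pick
out the chains of length $1$.

Graphs in context $\Gamma$ form an $\infty$-category, contravariantly
functorial in $\Gamma\in\cE$. We call such a functor an \emph{indexed}
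$\infty$-category, and a natural transformation between two of them an indexed
functor. As $\Ch$ is built from dependent sums, dependent products and finite
limits, it is an indexed functor.

\begin{propn}\label{prop:monad}
$\eta$ and $\mathsf{cat}$ extend to a coherent indexed monad structure on
$\Ch$, lying over the identity on vertices.
\end{propn}

\begin{proof}
Consider the monoidal $\infty$-category of indexed endofunctors of graphs over
the vertex functor. We show that the space of maps from the $n$-fold composite
$\Ch^{\circ n}$ to $\Ch$ is contractible, for each external $n\ge0$. Put
$S_0=1$ and $S_{n+1}=\List(S_n)$. Define $|s|:N$ to be $1$ on $S_0$ and to be
additive on lists. By Lemma~\ref{lem:cut}, the edge object of $\Ch^{\circ n}G$
is $\sum_{s:S_n}\hom([\,|s|\,],G)$, naturally in~$G$.

An indexed functor from graphs to families is determined, fully faithfully, by
its presheaf of sections on the total category of the fibrewise opposite
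fibration. The functor just displayed is represented there by the graph
$[\,|s|\,]$ in context $s:S_n$. So by Yoneda a map $\Ch^{\circ n}\to\Ch$ is a
choice, for each $s:S_n$, of a chain from $0$ to $|s|$ in the line $[\,|s|\,]$.
By decidable induction the identity is the only such chain.

Thus $\Ch$ is terminal in the full monoidal subcategory on its powers. A
terminal object of a monoidal $\infty$-category has a unique algebra
structure~\cite[\S3.2.2]{HA}. By contractibility its unit and multiplication
are $\eta$ and $\mathsf{cat}$.
\end{proof}

Fix a pointed object $U\in\cC$, to be chosen in Section~\ref{sec:cert}. The
monad restricts to graphs with vertex object $U$. Call such a graph
\emph{tame} if its edges form a tame family over the context. We denote these
graphs by their edges, so sums are taken on edges and $\emptyset$ has no edges.

\begin{constr}
Let $\Kl_\Gamma$ be the Kleisli $\infty$-category of $\Ch$ on tame graphs in
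context $\Gamma$, that is, the $\infty$-category of free algebras on them. It
is indexed in $\Gamma$, and has finite coproducts given by sums of graphs.
\end{constr}

We think of an edge $b$ as the hypothesis $\src b=\tgt b$. A Kleisli map
$B\to G$ proves each equation of $B$ by a chain of equations of $G$. In
particular, a map $B\to\emptyset$ is a family of paths $\src b=\tgt b$.

\subsection{Well-founded systems of chains}

The next result solves a recursion on paths in which each path is a composite
of many earlier ones. The idea is to subdivide the paths until the recursion
sends single edges to single edges.

\begin{propn}\label{prop:solve}
Let $\sigma:J\to J$ be a map in $\Kl_1$, and write $\sigma(j)_i$ for the edges
of the chain $\sigma(j)$. Suppose $k:J\to N$ satisfies
\begin{equation}\label{eq:size}
\textstyle k(j)=1+\sum_ik(\sigma(j)_i).
\end{equation}
Then $p\mapsto p\circ\sigma$ has a unique fixed point on $\Kl_1(J,\emptyset)$.
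\end{propn}

\begin{proof}
Let $I$ be the graph $\id,\id:U\to U$. Taking empty chains gives an equivalence
of graphs $\varepsilon:I\to\Ch\emptyset$, which we also regard as a Kleisli map
$I\to\emptyset$. Let $\sigma':J\to I+J$ be the Kleisli map that prefixes
$\sigma(j)$ with the loop at its source. Then
$(\varepsilon+\id)\circ\sigma'=\sigma$.

Let $H$ be a graph with any tame vertex object, equipped with a map
$\iota:I\to H$. Let $M(H)$ be the space of graph maps $q:J\to\Ch H$ that extend
the vertex map of $\iota$ and for which each $q(j)$ has length $k(j)$.
By~\eqref{eq:size}, the formula
\[
\Psi_H(q)=\mathsf{cat}\circ\Ch[\eta\iota,q]\circ\sigma'
\]
defines an endomap of $M(H)$, natural in $H$ under $I$.

Kleisli composition with $\varepsilon$ is a map $M(I)\to\Kl_1(J,\emptyset)$. It
intertwines $\Psi_I$ with precomposition by $\sigma$, since in $\Kl_1$
\[
\varepsilon\circ[\id,q]\circ\sigma'
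=\varepsilon\circ q\circ(\varepsilon+\id)\circ\sigma'
=\varepsilon\circ q\circ\sigma .
\]
It is an equivalence: identifying $I$ with $\Ch\emptyset$, it concatenates
$k(j)$ empty chains for each $j$, and this is invertible by
Lemma~\ref{lem:cut}. So it suffices to show that $\Psi_I$ has a unique fixed
point.

Since $k(j)\ge1$, the functor $M$ is corepresented by the graph $K$ obtained
from $I$ by attaching, for each $j$, a line of $k(j)$ edges from $\src j$ to
$\tgt j$. Its new vertices and new edges form the tame objects
\[
\textstyle Z_0=\sum_j\{1,\dots,k(j)-1\},\qquad Z_1=\sum_j\{1,\dots,k(j)\}.
\]
By Yoneda, $\Psi$ is precomposition with a graph map $\varphi:K\to K$ under
$I$. This map sends the line of $j$ to the concatenation of a loop with the
lines of the $\sigma(j)_i$. So it sends a new vertex or edge belonging to $j$
either into $I$, or to one belonging to some $\sigma(j)_i$; and
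$k(\sigma(j)_i)<k(j)$. Lemma~\ref{lem:forest} shows that the induced endomaps
of $U^{Z_0}$ and $U^{Z_1}$ have unique fixed points.

Finally, $M(I)$ is the space of graph maps $K\to I$ under $I$. This is the
space of global elements of the pullback
$U^{Z_0}\times_{U^{Z_1}\times U^{Z_1}}U^{Z_1}$. Because $\varphi$ is a graph
map under $I$, precomposition with it acts on the whole pullback diagram. The
result follows by (F2).
\end{proof}

\section{Dialectica predicates}\label{sec:dialectica}

\begin{constr}
Let $\cW$ be the total category of the cartesian fibration, over the tame
objects of $\cE$, classified by $\Gamma\mapsto\Kl_\Gamma^{\op}$. Its objects,
called \emph{worlds}, are pairs $(\Gamma,B)$ of a tame object and a tame graph
in context $\Gamma$. A map $(\Delta,G)\to(\Gamma,B)$ is a map
$f:\Delta\to\Gamma$ with a Kleisli map $f^*B\to G$.
\end{constr}

Tame objects are closed under sums and summands, and
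$\Kl_{\Gamma+\Gamma'}\simeq\Kl_\Gamma\times\Kl_{\Gamma'}$. So $\cW$ is
extensive. It is essentially small, and we put $\cF=\Sh(\cW)$. Limits and
dependent products in $\cF$ are computed as in presheaves.

We regard $X\in\cE$ as the sheaf $(\Delta,G)\mapsto\cE(\Delta,X)$. This
preserves limits. A tame object $\Gamma$ becomes the representable
$(\Gamma,\emptyset)$, so finite sums of tame objects are preserved. For a tame
family $Z$ over tame $\Gamma$, the pullback of a world $(\Delta,G)\to\Gamma$ to
$Z$ is the world $(\Delta\times_\Gamma Z,G)$. Hence dependent products along
such families are preserved too.

For a tame graph $B$ over tame $\Gamma$, let $\sem B$ be the family over
$\Gamma$ represented by $(\Gamma,B)$. Its elements at a world
$(\Delta,G)\to\Gamma$ are the Kleisli maps $B\to G$ in context $\Delta$. For
$x,x':U$ let $x\sim x'$ be $\sem B$ for the graph with one edge, from $x$ to
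$x'$. The relation $\sim$ is reflexive, by empty chains. Evaluating at worlds
gives, for tame $Z$,
\begin{equation}\label{eq:sem}
\textstyle\sem{\sum_{z:Z}B(z)}\simeq\prod_{z:Z}\sem{B(z)},
\qquad\text{and in particular}\qquad
\sem B\simeq\prod_{b:B}(\src b\sim\tgt b).
\end{equation}

\begin{defn}
A \emph{Dialectica predicate} on a tame object $\Gamma$ is a family over
$\Gamma$ in $\cF$ equivalent to $\sum_{s:S}\sem{B(s)}$, where $S$ is a pointed
tame family over $\Gamma$ and $B$ is a tame graph over $S$. It is represented
by the world $(S,B)$.
\end{defn}

For $x,x':U$ and a list $\beta=(b_1,\dots,b_m)$ of edges, let
$\Gap(x,\beta,x')$ be the graph with the $m+1$ edges
\[
x\to\src b_1,\qquad\tgt b_1\to\src b_2,\qquad\dots,\qquad\tgt b_m\to x'.
\]
If $m=0$ it has the single edge $x\to x'$.

\begin{lemma}\label{lem:gap}
Let $B$ be a tame graph, $S$ a tame family and $P$ any family over $S$ in
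$\cF$. Then
\begin{align}
\textstyle\big(\sem B\to\sum_{s:S}P(s)\big)
&\textstyle\;\simeq\;\sum_{s:S}\big(\sem B\to P(s)\big),\label{eq:ip}\\
\big(\sem B\to x\sim x'\big)
&\textstyle\;\simeq\;\sum_{\beta:\List(B)}\sem{\Gap(x,\beta,x')}.\label{eq:gap}
\end{align}
\end{lemma}

\begin{proof}
The product over $\Gamma$ of a world $(\Delta,G)$ with $\sem B$ is
$(\Delta,G+B)$. So the elements of $\sem B\to Q$ at $(\Delta,G)$ are the
elements of $Q$ at $(\Delta,G+B)$. Elements of $S$ do not depend on the graph,
so $S\to(\sem B\to S)$ is an equivalence. This gives~\eqref{eq:ip}.

In $\Gap(x,\beta,x')+B$ there is a chain from $x$ to $x'$ that alternates
between the gaps and the $b_i$. By Yoneda it defines a map from right to left
in~\eqref{eq:gap}. At $(\Delta,G)$ this map takes a list $\beta$, with chains
$c_0,\dots,c_m$ in $G$ across its gaps, to the concatenation
$c_0b_1c_1\cdots b_mc_m$ in $G+B$. A chain in $G+B$ determines, by bounded
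search, the number $m$ of its $B$-edges and the lengths $k_0,\dots,k_m$ of the
runs of $G$-edges that they separate. Fix these numbers on both sides. The map
is then inverse to the equivalence of Lemma~\ref{lem:cut} for the list
$(k_0,1,k_1,\dots,1,k_m)$.
\end{proof}

\begin{propn}\label{prop:closure}
Dialectica predicates include $1$ and $x\sim x'$. They are closed under
substitution, definition by cases, products, implication, $\sum$ over pointed
tame families and $\prod$ over tame families.
\end{propn}

\begin{proof}
Only $\prod$ and implication need an argument. By~\eqref{eq:sem},
\[
\textstyle\prod_z\sum_{s:S(z)}\sem{B(z,s)}\simeq
\sum_{f:\prod_zS(z)}\sem{\sum_zB(z,fz)},
\]
which has the required form by Lemma~\ref{lem:tame}. By Lemma~\ref{lem:gap},
\[
\textstyle\big(\sum_s\sem{B(s)}\to\sum_{s'}\sem{B'(s')}\big)\simeq
\prod_s\sum_{s'}\prod_{b:B'(s')}\sum_{\beta:\List(B(s))}
\sem{\Gap(\src b,\beta,\tgt b)},
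\]
and both sums on the right are over pointed tame families.
\end{proof}

\subsection{Induction for Dialectica predicates}

\begin{thm}\label{thm:induction}
Let $P$ be a Dialectica predicate on $W=\mu F$, and $\theta$ a step for $P$ in
the empty context of $\cF$. Then $\hat\theta$ has a unique fixed point on the
space of sections of $P$.
\end{thm}

\begin{proof}
Let $(S,B)$ represent $P$. The family $\prod_{b:\Ar(w)}P(w\cdot b)$ is
represented by $(S',B')$, where
\[
\textstyle S'(w)=\prod_bS(w\cdot b),\qquad B'(w,s)=\sum_bB(w\cdot b,s(b)).
\]
By Yoneda, $\theta$ is a map of worlds over $W$. It consists of a step
$\theta_0$ for $S$ and a Kleisli map
$\theta_1:B(w,\theta_0(w,s))\to B'(w,s)$ in context $(w,s)$.

A section of $P$ is a section $h$ of $S$ together with a point of
$\Kl_1(J_h,\emptyset)$, where $J_h=\sum_wB(w,hw)$. The endomap $\hat\theta$
lies over $\hat\theta_0$, which has a unique fixed point $h$ by
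Lemma~\ref{lem:rec}. Substituting $s=\lambda b.\,h(w\cdot b)$ in $\theta_1$ and
transporting along the fixed-point path gives a Kleisli map
\begin{equation}\label{eq:children}
\textstyle B(w,hw)\longrightarrow\sum_{b:\Ar(w)}B(w\cdot b,h(w\cdot b))
\end{equation}
in context $w$. Mapping the target into $J_h$ turns this into a map
$\sigma:J_h\to J_h$ in $\Kl_1$. By the definition of composition in $\cW$, the
endomap that $\hat\theta$ induces on the fibre $\Kl_1(J_h,\emptyset)$ is
precomposition with $\sigma$.

By~\eqref{eq:children}, each edge of $\sigma(j)$ lies over a specified child of
the tree over which $j$ lies. So~\eqref{eq:size} is a recursion for the pointed
tame family $w\mapsto(B(w,hw)\to N)$, and has a solution by
Lemma~\ref{lem:rec}. Proposition~\ref{prop:solve} and (F2) complete the proof.
\end{proof}

\section{The glued model}\label{sec:gluing}

\begin{constr}
Let $\cG$ be the full subcategory of $\cC\times_{\cF}\cF^{\to}$ on the pairs
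$(A,P)$ with $P$ a Dialectica predicate on $A$. A map $(A,P)\to(B,Q)$ is a map
$f:A\to B$ in $\cC$ with a term of $\prod_a(P(a)\to Q(fa))$.
\end{constr}

The functor $\cC\to\cF$ preserves finite products and coproducts. So, by
Proposition~\ref{prop:closure}, the usual gluing formulas give $\cG$ finite
products, finite coproducts and exponentials, all preserved by the projection
to $\cC$. The predicate on $A\times B$ is $P(a)\times Q(b)$, that on $A+B$ is
defined by cases, and that on $B^A$ is $f\mapsto\prod_a(P(a)\to Q(fa))$.

Datatypes are lifted using hereditary predicates (\cf~\cite{HJ}). Let $W$ be
$\mu F$ or $\nu F$, and let $L$ and $Q$ be Dialectica predicates on $W$ and
$\sum_iB_i$. Put $L(\bot)=1$ and, with $p$ ranging over positions,
\[
\textstyle(\Box_QL)(w)=\prod_p\big(\prod_jQ(p_j)\big)\to L(w\cdot p).
\]
This is a Dialectica predicate. Separating the empty position from the others
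gives
\begin{equation}\label{eq:box}
\textstyle(\Box_QL)(w)\simeq
L(w)\times\prod_{b:\Ar(w)}\big(Q(b)\to(\Box_QL)(w\cdot b)\big).
\end{equation}

\begin{thm}\label{thm:glue}
$\cG$ is a model and the projection $\cG\to\cC$ is a morphism of models.
\end{thm}

\begin{proof}
Let $\tilde F$ be a polynomial with coefficients $(A_i,P_i)$ and $(B_i,Q_i)$,
lying over $F$. The predicate of $\tilde F(Y,R)$ at $\inj_i(a,g)$ is
$P_i(a)\times\prod_b(Q_i(b)\to R(gb))$, and $\tilde F$ acts on maps by
postcomposition. Let $W$ be $\mu F$ or $\nu F$. Define $Q$ by cases from the
$Q_i$, and put $L(\roll(\inj_i(a,g)))=P_i(a)$. Then~\eqref{eq:box} lifts
$\roll$ to an equivalence $\tilde F(W,\Box_QL)\to(W,\Box_QL)$.

Given an algebra or coalgebra on $(Y,R)$, the endomap of
Definition~\ref{def:mu} lies over the corresponding one in $\cC$, which has a
unique fixed point $f$. By (F2) it suffices to treat the fibre over $f$.

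For $W=\mu F$, the fibre is the space of sections of the Dialectica predicate
$w\mapsto\big((\Box_QL)(w)\to R(fw)\big)$. By the description of $\tilde F$,
the endomap computes its value at $w$ from the values of its argument at the
$w\cdot b$. So it is induced by a step, and Theorem~\ref{thm:induction}
applies.

For $W=\nu F$, write $\Box_QL=\prod_{n:N}L_n$, where $L_n$ quantifies over
positions of length $n$. The fibre is the space of sections of the Dialectica
predicate $n\mapsto\prod_{x:Y}(R(x)\to L_n(fx))$ on $N$. The
equivalence~\eqref{eq:box} identifies $L_0$ with $L$, and $L_{n+1}(w)$ with
$\prod_b(Q(b)\to L_n(w\cdot b))$. So component $0$ of the endomap is constant,
and component $n+1$ is computed from component $n$ of its argument.
Theorem~\ref{thm:induction} applies with $N$ in place of $W$.
\end{proof}

\section{Certificates}\label{sec:cert}

Let $\Sigma$ be finite, let $\cC=\Free(\Sigma)$, and fix a type $A_0$.

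We first note that coinductive types are retracts of function types. For $F$ as
in~\eqref{eq:poly} put $L_F=\mu Y.\,1+(\sum_iB_i)\times Y$ and
$M_F=(\sum_iA_i)^{L_F}$. Define $\mathsf{read}:\nu F\to M_F$ by recursion on
$L_F$: for $w=\roll(\inj_i(a,g))$, its value on $bp$ with $b:B_i$ is
$\mathsf{read}(gb)(p)$, and its value on any other list is $\inj_ia$. It is a
coalgebra map for the structure on $M_F$ sending $\phi$, with
$\phi(\nil)=\inj_ia$, to $\inj_i(a,\lambda b.\lambda p.\,\phi(bp))$. By
finality, the coalgebra map $\mathsf{build}:M_F\to\nu F$ satisfies
$\mathsf{build}\circ\mathsf{read}=\id$.

Choose a finite set $\cT$ of types that contains $A_0$, $0$, $1$, $2$ and the
types of the constants, is closed under subexpressions, and contains $F(\mu F)$
with each $\mu F$ and $M_F$ with each $\nu F$. Put
\[
\textstyle V=\sum_{A\in\cT}A,\qquad U=V+\{\star\},
\]
and apply the preceding sections with this $U$. We suppress the inclusions
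$A\to U$.

\begin{defn}
A \emph{rule} consists of an object $D\in\cC$, a type $A\in\cT$, and maps
$c:D\to V$, $e:D\times A\to V$ and $r:D\times U^A\to D$ in $\cC$, with a
homotopy
\begin{equation}\label{eq:rule}
r\big(d',\lambda a.\,e(d,a)\big)=d .
\end{equation}
\end{defn}

We call $c(d)$ the \emph{conclusion} and the $e(d,a)$ the \emph{premises}.
Equation~\eqref{eq:rule} recovers $d$ from the premises, given any default
value $d'$. We fix the following finite family of rules
$(D_\kappa,A_\kappa,c_\kappa,e_\kappa,r_\kappa)$.
\begin{enumerate}
\item \emph{Operations.} Let $f:C_1\times\dots\times C_n\to C$, with $n\le2$
and $C_i,C\in\cT$, be a constant of $\Sigma$, the element of $1$, a pairing,
projection, injection or evaluation, or one of $\roll$, $\roll^{-1}$,
$\mathsf{read}$ and $\mathsf{build}$. Take $D=\prod_iC_i$, $A=n$, $c=f$ and
$e(d,i)=d_i$.
\item \emph{Inversion.} For $C_1+C_2\in\cT$ and $i=1,2$, take $D=C_i$, $A=1$,
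$c=\id$ and $e=\inj_i$.
\item \emph{Abstraction.} For $C^A\in\cT$, take $D=C^A$, $c=\id$ and
$e(d,a)=d(a)$.
\end{enumerate}
In each case $r(d',g)$ reads off $g(a)$ if it lies in the expected summand of
$U$, and uses the corresponding part of $d'$ otherwise. For abstraction, for
example, $r(d',g)(a)$ is $g(a)$ if $g(a)\in C$, and $d'(a)$ if not.

\begin{constr}
Let $T=\mu Y.\,U+\sum_\kappa D_\kappa\times Y^{A_\kappa}$, a pointed object
with constructors $\leaf$ and $\node_\kappa$. Define $\val:T\to U$ by
$\val(\leaf\,x)=x$ and $\val(\node_\kappa(d,g))=c_\kappa(d)$. Define Dialectica
predicates $\Var$ and $\Cert$ on $U$, and $\Loc$ on $T$, by
\begin{align*}
\Var(x)&=(x\sim\star),\\
\Loc(\leaf\,x)&=\Var(x),\\
\Loc(\node_\kappa(d,g))&\textstyle=
\prod_{a:A_\kappa}\big(\Var(a)\to\val(ga)\sim e_\kappa(d,a)\big),\\
\Cert(x)&\textstyle=\sum_{w:T}(\val(w)\sim x)\times(\Box_{\Var}\Loc)(w).
\end{align*}
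\end{constr}

An element of $\Cert(x)$ is a \emph{certificate} for $x$. It derives $x$ by the
rules, and each value chosen on the way down the tree may be used as a variable
below that point.

\begin{lemma}\label{lem:rules}
In $\cF$ there are maps, uniform in $x:U$ and $d:D_\kappa$,
\[
\textstyle\Var(x)\to\Cert(x),\qquad
\big(\prod_{a:A_\kappa}\Var(a)\to\Cert(e_\kappa(d,a))\big)\to\Cert(c_\kappa d).
\]
\end{lemma}

\begin{proof}
For the first take $w=\leaf\,x$ and use~\eqref{eq:box}. For the second,
\eqref{eq:ip} turns the hypothesis into a function $g:A_\kappa\to T$ together
with, for each $a$, a map from $\Var(a)$ to
$(\val(ga)\sim e_\kappa(d,a))\times(\Box_{\Var}\Loc)(ga)$. As $T$ is pointed,
$g$ is an element of the exponential $T^{A_\kappa}$ of $\cC$. Take
$w=\node_\kappa(d,g)$ and use~\eqref{eq:box} and reflexivity.
\end{proof}

\subsection{Certificates for terms}

Interpret each base type $X$ in $\cG$ by $(X,\Cert)$ if $X\in\cT$, and by
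$(X,1)$ otherwise. By Theorem~\ref{thm:glue} every type $A$ is then interpreted
by a pair $(A,R_A)$. The next lemma is the analogue of the quote and unquote
maps in normalisation by evaluation~\cite{Fiore02}.

\begin{lemma}\label{lem:reify}
For each $A\in\cT$, the predicate
$H_A(x)=(\Cert(x)\to R_A(x))\times(R_A(x)\to\Cert(x))$ has a section over $A$.
\end{lemma}

\begin{proof}
We show that this property is preserved by each type former, using
Lemma~\ref{lem:rules} throughout. It is immediate for base types and $0$, and
for $1$ it is the rule for the unique element. The rules for pairing and
projection give $H_A(a)\times H_B(b)\to H_{A\times B}(a,b)$. Those for
injection and inversion give $H_{C_i}(x)\to H_{C_1+C_2}(\inj_ix)$.

For exponentials, suppose $H_A$ has a section. We construct a map
\begin{equation}\label{eq:fun}
\textstyle\big(\prod_aH_C(fa)\big)\to H_{C^A}(f).
\end{equation}
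Assume $\Cert(f)$ and $R_A(a)$. Then $\Cert(a)$, so $\Cert(fa)$ by the
evaluation rule, so $R_C(fa)$. Conversely, assume $R_{C^A}(f)$. From $\Var(a)$
we obtain in turn $\Cert(a)$, $R_A(a)$, $R_C(fa)$ and $\Cert(fa)$. The
abstraction rule gives $\Cert(f)$.

Let $W=\mu F$, where the coefficients of $F$ have the property. Take
$w=\roll(\inj_i(a,g))$ and assume $H_W(gb)$ for all $b$. By~\eqref{eq:fun} and
the clauses for products and sums, we obtain $H_{FW}(\inj_i(a,g))$. Since
$\roll$ is an equivalence in $\cG$, the rules for $\roll$ and $\roll^{-1}$ give
$H_W(w)$. This is a step for the Dialectica predicate $H_W$, which therefore
has a section by Theorem~\ref{thm:induction}.

Let $W=\nu F$. The type $M_F$ has the property by the cases already treated.
The maps $\mathsf{read}$ and $\mathsf{build}$ are constructed from the
structure of a model alone, so they lift to $\cG$ and preserve $R$. They
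preserve $\Cert$ by their rules. As $\mathsf{build}\circ\mathsf{read}=\id$, we
obtain $H_W(w)$ from $H_{M_F}(\mathsf{read}\,w)$.
\end{proof}

\begin{cor}\label{cor:cert}
There is a map of spaces assigning to each $t\in\cC(1,A_0)$ a global element of
$\Cert(t)$.
\end{cor}

\begin{proof}
Each constant has a certificate by its rule, so it satisfies $R$ by
Lemma~\ref{lem:reify}. This makes $\cG\to\cC$ a morphism of $\Sigma$-models,
and by initiality it has a section. Hence
$\cG(1,(A_0,R_{A_0}))\to\cC(1,A_0)$ has a section. Compose it with
$R_{A_0}\to\Cert$.
\end{proof}

\subsection{Skeletons}

We return to $\cE$. Positions in $T$ are lists in
$\mathbf A=\sum_\kappa A_\kappa$, and we regard their entries also as elements
of $V$.

\begin{defn}
A \emph{marked tree} is a tree $w:T$ with the following data at each position
$p$.
\begin{itemize}
\item If $w\cdot p=\leaf\,x$: either a path $x=\star$, or an index $j$ into $p$
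and a path $x=p_j$.
\item If $w\cdot p=\node_\kappa(d,g)$: a path $\val(ga)=e_\kappa(d,a)$ for each
$a:A_\kappa$.
\end{itemize}
Its \emph{skeleton} is the function on positions recording whether $w\cdot p$
is $\bot$, a leaf marked $\star$, a leaf marked with an index $j$, or a node
with rule $\kappa$, including the value of $j$ or $\kappa$.
\end{defn}

Skeletons are functions into the sum of $N$ and a finite set, so they form a
set.

\begin{lemma}\label{lem:marks}
There is a map of spaces taking a global element $x$ of $U$ and a global
element of $\Cert(x)$ to a marked tree $w$ and a path $\val(w)=x$.
\end{lemma}

\begin{proof}
A global element of $\Cert(x)$ is an element at the world $(1,\emptyset)$. It
provides $w$ and a chain in $\emptyset$, that is a path, from $\val(w)$ to $x$.
It also provides an element of $\Loc(w\cdot p)$ at the world with context
$p:\List(\mathbf A)$ and graph $G_p$, where $G_p$ has an edge $p_j\to\star$ for
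each index $j$. No edge of $G_p$ starts at $\star$, so its chains have length
at most one, and
\[
\textstyle(\Ch G_p)(x',x'')\simeq(x'=x'')+\sum_j(x'=p_j)\times(x''=\star).
\]
At a leaf we have a chain in $G_p$ ending at $\star$, which is a mark. At a
node we have, for each $a$, a chain in $G_{pa}$ from $\val(ga)$ to
$e_\kappa(d,a)$. Its endpoint lies in $V$, so it is a path.
\end{proof}

\begin{lemma}\label{lem:skeleton}
In $\cE$, uniformly in marked trees $w$ and $w'$, equality of their skeletons
implies $\val(w)=\val(w')$.
\end{lemma}

\begin{proof}
Let $\ell(p)=\val(w\cdot p)$ and $\ell'(p)=\val(w'\cdot p)$, with
$\val(\bot)=\star$. Using $w$ and its marks, define $o_p:U^{\mathbf A}\to U$ by
\[
o_p(g)=\begin{cases}
\star&\text{if $w\cdot p$ is $\bot$ or a leaf marked $\star$},\\
p_j&\text{if $w\cdot p$ is a leaf marked $j$},\\
c_\kappa\big(r_\kappa(d,g|_{A_\kappa})\big)
&\text{if $w\cdot p=\node_\kappa(d,-)$}.
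\end{cases}
\]
By the marks, Notation~\ref{not:pos}, \eqref{eq:rule} and the equality of
skeletons, both $\ell$ and $\ell'$ solve
\begin{equation}\label{eq:system}
f(p)=o_p(\lambda a.\,f(pa))\qquad\text{for all positions }p.
\end{equation}
It remains to compare these two solutions using only Lemma~\ref{lem:rec}.

For a function $f$ on positions put $f^p(q)=f(pq)$. For $v:T$, any family $u$
of maps $U^{\mathbf A}\to U$ indexed by positions, and any
$f:\List(\mathbf A)\to U$, define by recursion on $v$
\[
E(v,u,f)=u_{\nil}\big(\lambda a.\ \text{if }a\in\Ar(v)\text{ then }
E(v\cdot a,u^a,f^a)\text{ else }f(a)\big).
\]
If $f$ solves~\eqref{eq:system}, then $v\mapsto\lambda p.\,E(v,o^p,f^p)$ and
$v\mapsto f$ both solve
\[
h(v)(p)=o_p\big(\lambda a.\ \text{if }a\in\Ar(v)\text{ then }
h(v\cdot a)(pa)\text{ else }f(pa)\big).
\]
Hence $f(\nil)=E(v,o,f)$ for every $v$.

Next let $f|v$ agree with $f$ at positions $p$ with $v\cdot p\ne\bot$, and be
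$\star$ elsewhere. If $a\in\Ar(v)$ then $(f|v)^a=f^a|(v\cdot a)$, and otherwise
$(f|v)(a)=\star$. So $E(v,u,f|v)$ and $E(v,u,\lambda p.\star)$, as functions of
$v$, $u$ and $f$, both solve
\[
h(v)(u,f)=u_{\nil}\big(\lambda a.\ \text{if }a\in\Ar(v)\text{ then }
h(v\cdot a)(u^a,f^a)\text{ else }\star\big),
\]
and are equal. All three recursions take values in pointed tame objects, so
Lemma~\ref{lem:rec} does apply.

Since the skeletons agree, $\ell=\ell|w$ and $\ell'=\ell'|w$. Therefore
\[
\ell(\nil)=E(w,o,\ell)=E(w,o,\lambda p.\star)=E(w,o,\ell')=\ell'(\nil).\qedhere
\]
\end{proof}

\section{Coherence}\label{sec:coherence}

\begin{thm}\label{thm:main}
For every signature $\Sigma$, with or without coinductive types, the morphism
$\Free(\Sigma)\to\Syn(\Sigma)$ is an equivalence. Thus for every $\Sigma$-model
$\cD$ the space of morphisms of $\Sigma$-models $\Syn(\Sigma)\to\cD$ is
contractible.
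\end{thm}

\begin{proof}
It suffices to show that $\cC=\Free(\Sigma)$ is ordinary, for it is then
initial among ordinary $\Sigma$-models. By its universal property $\cC$ is the
filtered colimit of the free models on the finite subsignatures of $\Sigma$. A
filtered colimit of ordinary categories is ordinary, so we may assume $\Sigma$
finite. Every object is equivalent to a type and
$\cC(\Gamma,A)\simeq\cC(1,A^\Gamma)$. We must therefore show that
$Y=\cC(1,A_0)$ is a set for each type $A_0$.

Corollary~\ref{cor:cert} and Lemma~\ref{lem:marks} give a map $t\mapsto w_t$
from $Y$ to the space of global marked trees, with a homotopy $\val(w_t)=t$ in
$\cE(1,U)$. Say that $t$ and $t'$ are related if $w_t$ and $w_{t'}$ have equal
skeletons. This relation is reflexive, and it is proposition-valued because
skeletons form a set. By Lemma~\ref{lem:skeleton} it implies $t=t'$ in
$\cE(1,U)$, uniformly in $t$ and $t'$. The map $Y\to\cE(1,U)$ is an inclusion
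of components, by Lemma~\ref{lem:embed}(2) and because $A_0$ is a summand of
$U$. So the relation implies identity in $Y$, and $Y$ is a set.
\end{proof}

Non-invertible cells cause no further difficulty. Define a $\Sigma$-model in
bicategories, or in $(\infty,n)$-categories, by requiring the same universal
properties of the hom-categories, with $\Fix$ formed using invertible cells.

\begin{cor}\label{cor:bicat}
$\Syn(\Sigma)$, with only identity cells above dimension one, is the initial
$\Sigma$-model in bicategories and in $(\infty,n)$-categories for every
$n\ge1$. In particular, in the free cartesian closed bicategory on $\Sigma$
with finite coproducts and polynomial initial algebras, there is at most one
2-cell between parallel 1-cells. There is one between the interpretations of
two terms exactly when the terms are provably equal.
\end{cor}

\begin{proof}
Let $\mathcal B$ be such a model. Replacing each hom-category by its maximal
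subgroupoid preserves limits and equivalences, so yields a $\Sigma$-model
$\mathcal B'$ in the earlier sense. Weak functors $\Syn(\Sigma)\to\mathcal B$
correspond to functors $\Syn(\Sigma)\to\mathcal B'$, and the structure is
preserved by one exactly when it is by the other. Apply
Theorem~\ref{thm:main}. A free bicategory is therefore biequivalent to
$\Syn(\Sigma)$, which gives the remaining claims.
\end{proof}

\begin{remark}
Even when $A_0$ mentions no datatype but $N$, the proof uses the infinitely
branching type $T$. It shows that System~T, with uniqueness of recursion, is
interpreted coherently in every model as defined here. We have not decided
whether the free cartesian closed $\infty$-category with \emph{only} a natural
numbers object is ordinary.
\end{remark}

Any diagram of terms that commutes in the equational theory, including by
uniqueness of recursion, thus gives a homotopy-coherent diagram in every model.
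In this sense
\begin{center}
the simply-typed lambda calculus with datatypes is the internal language of\\
bicartesian closed higher categories with polynomial initial algebras.
\end{center}

\end{document}
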